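\documentclass[11pt, reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.2cm, right=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{question}[thm]{Question}
\newtheorem*{claim}{Claim}

\newcommand{\ve}{\varepsilon}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\dl}{\mathsf{d}_{\star}}
\newcommand{\du}{\mathsf{d}^{\star}}
\newcommand{\bd}{\mathsf{bd}^{\star}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}

\title{The sharp form of a question of Ruzsa about densities of sumsets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Sumsets; lower and upper asymptotic densities; compressions; entropy; Pr\'ekopa--Leindler inequality.}
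\subjclass[2020]{Primary 11B13; Secondary 11B05, 11B30.}

\begin{document}

\begin{abstract}
Let $A\subseteq\N$ have asymptotic density $\alpha>0$, and let $\beta$ and $\gamma$ be the lower and upper asymptotic densities of $A+A$. We prove that
$$
\beta\ge c\,\alpha\,\sqrt{\log_2(\gamma/\alpha)}\;2^{\sqrt{\log_2(\gamma/\alpha)}}
$$
for an absolute constant $c>0$, and that this is best possible, up to the value of $c$, for all $0<2\alpha\le\gamma\le1$. This improves a construction of Leonetti and identifies the correct form of an inequality proposed by Ruzsa.
\end{abstract}
\maketitle

\section{Introduction}

Given $A\subseteq\N:=\{0,1,2,\ldots\}$, write $\dd_N(A):=|A\cap[0,N)|/N$ for $N\ge1$, and let
$$
\dl(A):=\liminf_{N\to\infty}\dd_N(A)
\quad\text{ and }\quad
\du(A):=\limsup_{N\to\infty}\dd_N(A)
$$
be its lower and upper asymptotic densities. The sets for which these two numbers agree form a family $\mathcal D$, on which the asymptotic density $\dd:=\dl=\du$ is defined. We also use the upper Banach density $\bd(A):=\lim_N\max_{x\in\N}|A\cap[x,x+N)|/N\ge\du(A)$. All logarithms are to base $2$.

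The possible pairs $(\dd(A),\dd(A+A))$ were determined by Bienvenu and Hennecart \cite{BH}. However, the sumset $A+A:=\{x+y:x,y\in A\}$ of a set $A\in\mathcal D$ may have no density, as Hegyv\'ari, Hennecart, and Pach showed in \cite[Proposition 2.2]{HHP}; see also \cite[Section 15.2]{AR} for an example with two different summands. The oscillation is limited by Kneser's theorem \cite{Kn53}, which gives
\begin{equation}\label{eq:kneser}
\dl(A+A)\ge\min\{2\dd(A),\du(A+A)\}.
\end{equation}
Ruzsa asked (see \cite[Section 2]{HHP}) whether $\dl(A+A)\ge c\,\du(A+A)^{1-\nu}\dd(A)^\nu$ holds on $\mathcal D$ for some $c>0$ and $\nu\in(0,1)$. Leonetti \cite{Le} recently proved that it does not. For every integer $r\ge2$ and every $\delta\in(0,1/4)$, he constructed $A\in\mathcal D$ with
\begin{equation}\label{eq:leonetti}
\dd(A)=\delta^r,\quad \du(A+A)=1,\quad\text{ and }\quad\dl(A+A)\le(r+1)(2\delta)^{r-1}.
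\end{equation}
In terms of $\alpha=\delta^r$, the best choice of $r$ turns the last bound into $\alpha\,2^{(2+o(1))\sqrt{\log(1/\alpha)}}$ as $\alpha\to0$. As far as we know, the only lower bound available for such sets was the bound $2\alpha$ from \eqref{eq:kneser}. The following problem therefore remained.

\begin{question}\label{q:main}
How small can $\dl(A+A)$ be, given $\dd(A)$ and $\du(A+A)$?
\end{question}

By \eqref{eq:kneser}, only the range $\du(A+A)\ge2\dd(A)$ is of interest. We answer Question \ref{q:main} in this whole range, up to an absolute constant factor. Define
$$
\Phi(t):=\sqrt{\log t}\;2^{\sqrt{\log t}}\qquad(t\ge1).
$$
Our first result halves the exponent obtained from \eqref{eq:leonetti}, and prescribes all three densities.

\begin{thm}\label{thm:construction}
There is an absolute constant $C$ with the following property. If
$$
0<2\alpha\le\gamma\le1\quad\text{ and }\quad\min\{\gamma,\,C\alpha\,\Phi(\gamma/\alpha)\}\le\beta\le\gamma,
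$$
then some $A\in\mathcal D$ satisfies $\dd(A)=\alpha$, $\dl(A+A)=\beta$, and $\du(A+A)=\gamma$.
\end{thm}

Our second result shows that no construction can do better.

\begin{thm}\label{thm:lower}
There is an absolute constant $c>0$ such that
$$
\dl(A+A)\ge c\,\dd(A)\,\Phi\!\left(\frac{\du(A+A)}{\dd(A)}\right)
$$
for all $A\in\mathcal D$ with $\dd(A)>0$. The same holds with $\bd(A+A)$ in place of $\du(A+A)$.
\end{thm}

We do not determine the best values of $c$ and $C$, and those given by the proofs are far apart. In the setting of \eqref{eq:leonetti}, the two theorems read as follows.

\begin{cor}\label{cor:one}
Uniformly for $\alpha\in(0,1/2]$, we have
$$
\inf\{\dl(A+A):A\in\mathcal D,\ \dd(A)=\alpha,\ \du(A+A)=1\}\asymp\alpha\sqrt{\log(1/\alpha)}\;2^{\sqrt{\log(1/\alpha)}}.
$$
\end{cor}

We can also list all true inequalities of the shape proposed by Ruzsa, whose question is the case $\psi(t)=t^{1-\nu}$ below.

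\begin{cor}\label{cor:psi}
For a function $\psi:[2,\infty)\to(0,\infty)$, the following are equivalent:
\begin{enumerate}
\item[(a)] there is $c'>0$ such that $\dl(A+A)\ge c'\,\dd(A)\,\psi\bigl(\du(A+A)/\dd(A)\bigr)$ for all $A\in\mathcal D$ with $\du(A+A)\ge2\dd(A)>0$;
\item[(b)] $\psi/\Phi$ is bounded.
\end{enumerate}
\end{cor}

Informally, $\Phi$ arises in the following way. At the scales where $A+A$ is sparse, our set $A$ is modelled by a box in an $r$-dimensional torus, so that $\beta/\alpha$ is about $2^r$. The earlier elements of $A$ wind around each direction of the torus. This forces a typical side of the box to have length at least about $r2^{-r}$, and the first $\log r$ sides to be much longer. Hence $\log(\gamma/\alpha)$ is about $(r-\log r)^2$.

The idea of switching on congruence conditions modulo larger and larger primes, one at a time, is taken from \cite{Le}. The gain in Theorem \ref{thm:construction} comes from using sides of different lengths, and from shrinking the intermediate boxes as much as the density allows. For Theorem \ref{thm:lower}, we pass to a compact group by a Fourier-analytic limit in the spirit of Szegedy \cite{Sz}; compact models of sumsets are used in a related way in \cite{AR}. We then combine entropy with compressions. The latter follow Bollob\'as and Leader \cite{BL} and Green and Tao \cite{GT}, and were used on tori in \cite{HKSS}.

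Section \ref{sec:preliminaries} contains the tools, the main one being Proposition \ref{prop:key}. The results above are proved in Section \ref{sec:proofs}.

\section{Preliminary results}\label{sec:preliminaries}

We write $\T:=\mathbb R/\Z$, and $\{t\}$ for the fractional part of $t$. The Lebesgue measure of a subset $V$ of a product of copies of $\T$ and $[0,1]$ is denoted by $|V|$.

The first two lemmas serve Theorem \ref{thm:construction}. We begin with the one that fixes the sides of the boxes.

\begin{lem}\label{lem:sides}
Let $a\in(0,1)$ and $L\ge\max\{1,\log(1/a)\}$. There exist an integer $r\ge2$ with $2^r\le2^{14}\sqrt L\,2^{\sqrt L}$ and reals $1<y_0<y_1<\cdots<y_r$ such that $y_0^r\le e$, $y_r^r=1/a$, and
\begin{equation}\label{eq:sides}
\sum_{s=1}^r\left(\frac{y_s}{y_{s-1}}\right)^r\left(1+\frac1{y_s}\right)^{r-s}\le7\cdot2^r.
\end{equation}
\end{lem}

\begin{proof}
Set $\ell:=\sqrt L$ and $r:=\lceil\ell+\log\ell\rceil+13$. Then $2^r\le2^{14}\ell2^\ell$ and $14\le r\le16\ell$, so
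$$
r(r-2\log r)=(r-\log r)^2-(\log r)^2\ge(\ell+9)^2-(4+\log\ell)^2\ge L.
$$
Let $\kappa:=2r^{-1/r}\in[3/2,2]$, so that $\kappa^r=2^r/r$. Since $(1+\kappa^r/r)^r\ge2^L\ge1/a>1$, there is $\eta\in(0,1/r]$ for which the numbers $y_s:=1+\eta\kappa^s$ satisfy $y_r^r=1/a$. Clearly $y_0^r\le e$.

The ratio $(1+y_s)/y_{s-1}$ is the convex combination of $2$ and $\kappa$ with weights $1/y_{s-1}$ and $1-1/y_{s-1}$. By convexity of $t\mapsto t^r$, the $s$-th term in \eqref{eq:sides} is therefore at most
$$
\left(\frac{2^r}{y_{s-1}}+\kappa^r\right)\left(1+\frac1{y_s}\right)^{-s}\le2^r\left(\frac1r+w_s\right),\quad\text{ where }\quad w_s:=\frac1{y_{s-1}}\left(1+\frac1{y_s}\right)^{-s}.
$$
If $y_{s-1}\le2$, then $y_s\le3$ and $w_s\le(3/4)^s$. If $y_{s-1}>2$, then $w_s\le1/(\eta\kappa^{s-1})<1$, and these bounds form a geometric progression of ratio at most $2/3$. Hence $\sum_sw_s\le3+3$.
\end{proof}

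\begin{lem}\label{lem:R}
Let $0<2\alpha\le\gamma\le1$ and $U:=\{n\in\N:\{n\sqrt2\}\le\gamma/2\}$. There is a set $R\subseteq U$ with $\dd(R)=\alpha$ such that, for all $\ve>0$ and $x\in\N$, some finite set $E\subseteq R\cap[x,\infty)$ satisfies $E+R\in\mathcal D$ and $\gamma-\ve\le\dd(E+R)\le\gamma$.
\end{lem}

\begin{proof}
The sequence $\varphi(n):=(n\sqrt2,n\sqrt3)$ is equidistributed in $\T^2$. Choose $b_j\in U$ with $b_j\ge2^j$ such that the points $\varphi(b_j)$ are dense in $[0,\gamma/2]\times\T$. Set $Q:=[0,\gamma/2]\times[0,2\alpha/\gamma]$ and $R:=\varphi^{-1}(Q)\cup\{b_j:j\ge1\}$. Then $\dd(R)=\alpha$, and $\dd(E+R)=|\varphi(E)+Q|\le\gamma$ for every finite $E\subseteq R$. The sets $\varphi(b_j)+Q$ with $b_j\ge x$ cover $(0,\gamma)\times\T$, so finitely many of them have a union of measure at least $\gamma-\ve$.
\end{proof}

We turn to the tools for Theorem \ref{thm:lower}. We shall use Raikov's inequality \cite{Ra}, which says that $|V+V'|\ge\min\{1,|V|+|V'|\}$ for nonempty compact sets $V,V'\subseteq\T$. We also need a standard multiplicative form of the Pr\'ekopa--Leindler inequality.

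\begin{lem}\label{lem:PL}
If $V,V'\subseteq[0,1]^n$ are compact, then the set $V''$ of all points $(\sqrt{v_iv_i'})_{i\le n}$ with $v\in V$ and $v'\in V'$ has measure at least $\sqrt{|V||V'|}$.
\end{lem}

\begin{proof}
For $s\in\mathbb R^n$ put $f_V(s):=1_V(e^{s_1},\ldots,e^{s_n})e^{s_1+\cdots+s_n}$, so that $\int f_V=|V|$. We have $f_{V''}((s+s')/2)\ge\sqrt{f_V(s)f_{V'}(s')}$. The Pr\'ekopa--Leindler inequality (see \cite{Ga}) then gives $\int f_{V''}\ge(\int f_V\int f_{V'})^{1/2}$.
\end{proof}

If a random vector $Y$, with values in a product of copies of $\T$ and $[0,1]$, has a bounded density $p$, its entropy is $h(Y):=-\int p\log p\le0$. We write $Y_{\le k}:=(Y_1,\ldots,Y_k)$ and $Y_{<k}:=Y_{\le k-1}$. We use the chain rule and the fact that conditioning does not increase entropy, see \cite{CT}. We also use that, by Jensen's inequality,
\begin{equation}\label{eq:gibbs}
h(Y)+\E\log f(Y)\le\log\int f
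\end{equation}
for every bounded measurable function $f\ge0$.

For the rest of this section, $G$ is a compact metrizable abelian group with Haar probability measure $\mu$, and $\Pi=(\Pi_1,\ldots,\Pi_d):G\to\T^d$ is a continuous surjective homomorphism. For $0\le k\le d$ and $x\in\T^k$, let $\mu_x$ be the Haar probability measure of the coset on which $(\Pi_1,\ldots,\Pi_k)=x$. The map $x\mapsto\mu_x$ is weakly continuous, so $x\mapsto\mu_x(E)$ is upper semicontinuous for each compact $E\subseteq G$.

For $0\le j\le d$, we equip $\Omega_j:=\T^j\times[0,1]^{d+1-j}$ with the coordinatewise operation
$$
(x\oplus y)_l:=\begin{cases}x_l+y_l&\text{if }l\le j,\\ \min\{1,x_l+y_l\}&\text{if }j<l\le d,\\ \max\{x_l,y_l\}&\text{if }l=d+1.\end{cases}
$$
A \emph{down-set} is a set which is closed under decreasing any of the coordinates that range over $[0,1]$. If $V\subseteq\Omega_j$ and $x$ is a value of the first $k$ coordinates, $V[x]$ denotes the section of $V$ over $x$; the operation $\oplus$ applies to sections in the obvious way. For a compact set $E\subseteq G$, define
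$$
E^{(d)}:=\{(x,t):x\in\Pi(E),\ 0\le t\le\mu_x(E)\}\subseteq\Omega_d.
$$
Then, for $j=d,\ldots,1$, let $E^{(j-1)}\subseteq\Omega_{j-1}$ be obtained from $E^{(j)}$ by replacing each nonempty fibre in the $j$-th direction, of measure $\ell$ say, by $[0,\ell]$.

\begin{lem}\label{lem:compress}
Let $E,E'\subseteq G$ be compact, and let $0\le j\le d$.
\begin{enumerate}
\item[(i)] $E^{(j)}$ is a compact down-set of measure $\mu(E)$, and $|E^{(j)}[x]|=\mu_x(E)$ for all $x\in\T^k$ with $k\le j$.
\item[(ii)] $E^{(j)}\oplus E'^{(j)}\subseteq(E+E')^{(j)}$.
\item[(iii)] Suppose that $\mu(E)>0$, and let $X^{(j)}$ be uniformly distributed on $E^{(j)}$. Then $X^{(j)}_l$ and $X^{(0)}_l$ have the same law for $l>j$, and $h(X^{(j)}_{\le k})\le h(X^{(k)}_{\le k})$ for $j\le k\le d$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) At each step, compactness follows from the upper semicontinuity of the measure of the fibres. Decreasing a coordinate that has already been compressed enlarges the fibre, so we obtain a down-set. The statements on measures follow from Fubini's theorem.

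(ii) For $j=d$, note that $\mu_{x+x'}(E+E')\ge\max\{\mu_x(E),\mu_{x'}(E')\}$ for all $x\in\Pi(E)$ and $x'\in\Pi(E')$. To pass from $j$ to $j-1$, apply Raikov's inequality to each pair of nonempty fibres in the $j$-th direction.

(iii) The passage from $X^{(i)}$ to $X^{(i-1)}$ does not change the joint law of the coordinates other than the $i$-th. This gives the first statement. For the second, fix $i\le k$, let $Z$ be the vector of these other coordinates, and let $Z'$ consist of those with index at most $k$. It is enough to show that $h(X_i^{(i-1)}\mid Z')\le h(X_i^{(i)}\mid Z')$. Let $p$ be the conditional density of $X^{(i)}_i$ given $Z'$, and let $p^\downarrow$ be its decreasing rearrangement on $[0,1]$. Given $Z$, the variable $X_i^{(i)}$ is uniform on a set of some measure $\ell$, while $X_i^{(i-1)}$ is uniform on $[0,\ell]$. The mean of $\log p$ over any set of measure $\ell$ is at most the mean of $\log p^\downarrow$ over $[0,\ell]$. Hence, by \eqref{eq:gibbs},
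\[
h(X_i^{(i-1)}\mid Z')\le-\E\log p^\downarrow(X_i^{(i-1)})\le-\E\log p(X^{(i)}_i)=h(X_i^{(i)}\mid Z').\qedhere
\]
\end{proof}

The next inequality is the core of Theorem \ref{thm:lower}. Its strength is that the bound does not depend on $d$.

\begin{prop}\label{prop:key}
Let $K\ge16$ and $\alpha>0$. Let $W,S\subseteq G$ be compact sets with $\mu(W)>0$,
\begin{equation}\label{eq:H1}
\mu(W+S)\le K\mu(W),\qquad\mu(W+W)\le K\min\{\alpha,\mu(W)\},
\end{equation}
and
\begin{equation}\label{eq:H2}
\mu_x(S)\ge\alpha\quad\text{ for all }1\le k\le d\text{ and all }x=(0,\ldots,0,t)\in\T^k.
\end{equation}
Then
$$
\log\frac1{|\Pi(W)|}\le(\log K-\log\log K)^2+1234\log K.
$$
\end{prop}

\begin{proof}
Set $w:=\mu(W)$, $r:=\log K\ge4$, and $\lambda:=r-\log r\ge r/2$. Let $X^{(j)}$ be uniformly distributed on $W^{(j)}$. For $0\le j\le d$ and $j<l\le d$, define the nonnegative numbers
$$
u_j:=-h(X^{(j)}_{\le j}),\qquad D^{(j)}_l:=-h(X^{(j)}_l\mid X^{(j)}_{<l}),\qquad m_l:=\E X^{(j)}_l.
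$$
Here $u_0=0$, and $m_l$ does not depend on $j$ by Lemma \ref{lem:compress}(iii). The same lemma and the chain rule give
\begin{equation}\label{eq:chain}
u_k-u_j\le\sum_{j<l\le k}D_l^{(j)}\qquad(0\le j\le k\le d).
\end{equation}
Since $X^{(d)}_{\le d}$ takes values in $\Pi(W)$, we have $\log(1/|\Pi(W)|)\le u_d$. It is therefore enough to prove that $u_d\le\lambda^2+1234r$.

Call an index $l\in\{1,\ldots,d\}$ \emph{thin} if $m_l\le1/24$. Put $\tau_l:=1-12m_l\in[1/2,1]$ if $l$ is thin, and $\tau_l:=0$ otherwise. In both cases,
\begin{equation}\label{eq:tau}
1-\tau_l\le1-\tau_l^2\le24m_l.
\end{equation}
Finally, define the nondecreasing sequence $\sigma_k:=r-\sum_{k<l\le d}\tau_l$, where $0\le k\le d$.

\medskip

\textbf{Sums of sections.}
Fix $0\le j\le k\le d$ and write $X:=X^{(j)}$. The function $\vartheta(t):=\min\{4t,(3+4t)/7\}$ is an increasing bijection of $[0,1]$, with slope $4$ on $[0,1/8]$ and slope $4/7$ on $[1/8,1]$. Let $\Theta$ act on the coordinates $k+1,\ldots,d+1$ by applying $\vartheta$ to the thin ones and fixing the others. For each value $x$ of the first $k$ coordinates, put
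$$
\Lambda(x):=\tfrac12\log|\Theta(W^{(j)}[x])|.
$$
For $s,t\in[0,1]$, we have $\sqrt{\vartheta(s)t}\le\min\{1,s+t\}$ and $\sqrt{st}\le\max\{s,t\}\le\min\{1,s+t\}$. So Lemma \ref{lem:PL} shows that, for all compact sets $V,V'\subseteq[0,1]^{d+1-k}$,
\begin{equation}\label{eq:sections}
\log|V'|\ge\Lambda(x)+\tfrac12\log|V|\quad\text{ if $V'$ is a down-set containing }W^{(j)}[x]\oplus V.
\end{equation}
If $l>k$ is thin, Markov's inequality gives
$$
\E\log\vartheta'(X_l)=2-\Pr(X_l>1/8)\log7\ge2-24m_l=2\tau_l.
$$
Given $X_{\le k}$, the remaining coordinates are uniform on $W^{(j)}[X_{\le k}]$, so that
\begin{equation}\label{eq:meansection}
\E\log|W^{(j)}[X_{\le k}]|=\log w-h(X_{\le k}).
\end{equation}
Changing variables in each section and applying Jensen's inequality to the Jacobian of $\Theta$, we obtain
\begin{equation}\label{eq:Lambda}
\E\Lambda(X_{\le k})\ge\tfrac12\bigl(\log w-h(X_{\le k})\bigr)+r-\sigma_k.
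\end{equation}

\medskip

\textbf{Adding $W$ to itself.}
We claim that, for all $0\le j\le k\le d$,
\begin{equation}\label{eq:first}
\sum_{j<l\le k}m_lD_l^{(j)}+\max\{0,\log(w/\alpha)\}\le\sigma_k.
\end{equation}
In particular, $\sigma_k\ge0$ for all $k$.

Keep the notation of the previous step, and fix a value $y$ of the first $k$ coordinates with $|W^{(j)}[y]|>0$. We define a random vector $Y=(Y_1,\ldots,Y_k)$ which mimics Schnirelmann's inequality in each compressed direction. For $l\le j$, let $Y_l:=X_l+y_l$. For $j<l\le k$, using fresh independent randomness, let $Y_l$ be uniform on $[0,y_l]$ with probability $y_l$, and let $Y_l:=y_l+(1-y_l)X_l$ with probability $1-y_l$.

In the latter range of indices, suppose that $X_l$ has conditional density $p$ given $X_{<l}$. Then the conditional density of $Y_l$ is $1$ on $[0,y_l]$ and $t\mapsto p((t-y_l)/(1-y_l))$ on $(y_l,1]$. Since $Y_l$ and $Y_{<l}$ are conditionally independent given $X_{<l}$, it follows that
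$$
h(Y_l\mid Y_{<l})\ge h(Y_l\mid X_{<l})=-(1-y_l)D_l^{(j)}.
$$
Hence $h(Y)\ge h(X_{\le k})+\sum_{j<l\le k}y_lD_l^{(j)}$.

Moreover, $Y_l\le\min\{1,X_l+y_l\}$ for $j<l\le k$. By Lemma \ref{lem:compress}, the down-set $(W+W)^{(j)}[Y]$ therefore contains $W^{(j)}[X_{\le k}]\oplus W^{(j)}[y]$. We apply \eqref{eq:gibbs} to the function $f(x):=|(W+W)^{(j)}[x]|$ and use \eqref{eq:sections} to get
$$
\log\mu(W+W)\ge h(X_{\le k})+\sum_{j<l\le k}y_lD_l^{(j)}+\E\Lambda(X_{\le k})+\tfrac12\log|W^{(j)}[y]|.
$$
Now average over $y$ with respect to the law of $X_{\le k}$. By \eqref{eq:meansection} and \eqref{eq:Lambda},
$$
\log\mu(W+W)\ge\log w+\sum_{j<l\le k}m_lD_l^{(j)}+r-\sigma_k.
$$
Together with \eqref{eq:H1}, this proves \eqref{eq:first}.

\medskip

\textbf{Adding $S$ to $W$.}
Next, we claim that
\begin{equation}\label{eq:second}
u_k\le2u_{k-1}+3\sigma_k\qquad(1\le k\le d).
\end{equation}
Take $j=k$ and $X=X^{(k)}$. Let $Y:=(X_{<k},\zeta)$, where $\zeta$ is uniform on $\T$ and independent of $X$. By Lemma \ref{lem:compress}(i), we have $h(Y)=-u_{k-1}$. The down-set $(W+S)^{(k)}[Y]$ contains
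$$
W^{(k)}[X_{\le k}]\oplus S^{(k)}[(0,\ldots,0,\zeta-X_k)],
$$
and the second summand has measure at least $\alpha$ by \eqref{eq:H2}. Thus \eqref{eq:gibbs}, \eqref{eq:sections}, and \eqref{eq:Lambda} give
$$
r+\log w\ge\log\mu(W+S)\ge-u_{k-1}+\tfrac12(\log w+u_k)+r-\sigma_k+\tfrac12\log\alpha.
$$
This says that $u_k\le2u_{k-1}+2\sigma_k+\log(w/\alpha)$, and \eqref{eq:second} follows from \eqref{eq:first}.

\medskip

\textbf{The first coordinates.}
We now show that
\begin{equation}\label{eq:growth}
u_k\le600\cdot2^{\sigma_k}\quad\text{ for every thin index }k.
\end{equation}
Let $j$ be the largest thin index smaller than $k$, or $j:=0$ if there is none, so that $\sigma_k=\sigma_j+\tau_k$. Since $m_l>1/24$ for $j<l<k$, inequalities \eqref{eq:chain} and \eqref{eq:first} give $u_{k-1}\le u_j+24\sigma_k$. Furthermore, $u_k-u_{k-1}$ is at most $u_{k-1}+3\sigma_k$ by \eqref{eq:second}, and at most $D_k^{(k-1)}$ by \eqref{eq:chain}. Averaging these two bounds and using \eqref{eq:tau} and \eqref{eq:first}, we get
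$$
u_k-u_{k-1}\le\tau_k^2(u_{k-1}+3\sigma_k)+(1-\tau_k^2)D_k^{(k-1)}\le\tau_k^2u_{k-1}+27\sigma_k.
$$
The function $2^t-1-t^2$ is concave on $[0,1]$ and vanishes at both ends, so $1+\tau_k^2\le2^{\tau_k}$. It follows that $u_k\le2^{\tau_k}u_j+75\sigma_k$, that is,
$$
2^{-\sigma_k}u_k\le2^{-\sigma_j}u_j+75\,\sigma_k2^{-\sigma_k}.
$$
As $k$ runs over the thin indices, the numbers $\sigma_k$ are nonnegative and at least $1/2$ apart. So the sum of the terms $\sigma_k2^{-\sigma_k}$ is at most $2\sum_{n\ge0}(n+1)2^{-n}=8$, and \eqref{eq:growth} follows.

From now on, let $j$ be the least index with $\sigma_j\ge\log r$; it exists because $\sigma_d=r$. If $j>0$, then $j$ is thin and $\sigma_j<1+\log r$. Hence, in all cases,
\begin{equation}\label{eq:uj}
u_j\le1200r\quad\text{ and }\quad\sum_{j<l\le d}\tau_l=r-\sigma_j\le\lambda.
\end{equation}

\medskip

\textbf{The remaining coordinates.}
Write $X:=X^{(j)}$ and $D_l:=D_l^{(j)}$, and let $I$ be the set of $l\in\{j+1,\ldots,d\}$ with $D_l>\lambda$. By \eqref{eq:first}, we have $\sum_{l\in I}m_l\le r/\lambda\le2$.

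Fix $l\in I$. By \eqref{eq:H2}, each section $S^{(l)}[(0,\ldots,0,t)]$ with $(0,\ldots,0,t)\in\T^l$ is a nonempty down-set, so $S^{(l)}$ contains the whole $l$-th coordinate circle. Therefore $S^{(l-1)}$ contains the $l$-th unit vector, and this point survives the compressions in the directions of smaller index. It follows that the down-set $(W+S)^{(j)}$ contains the set $Z_l$ of all $x\in\Omega_j$ which satisfy $x_l>1/2$ and agree with some point of $W^{(j)}$ in all the other coordinates.

Let $n_l(x)$ be the number of $i\in I\setminus\{l\}$ with $x_i>1/2$, and let $\ell_l(x)$ be the length of the fibre of $W^{(j)}$ through $x$ in the $l$-th direction. A point $x\in Z_l$ lies in at most $1+n_l(x)$ of the sets $Z_i$. Since $n_l(x)$ does not depend on $x_l$, we obtain
$$
Kw\ge\Bigl|\bigcup_{l\in I}Z_l\Bigr|\ge\sum_{l\in I}\int_{Z_l}\frac{\mathrm dx}{1+n_l(x)}\ge\frac w2\sum_{l\in I}\E\frac1{\ell_l(X)(1+n_l(X))}.
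$$
Now $\E n_l(X)\le2\sum_{i\in I}m_i\le4$. Also, $\E\log\ell_l(X)$ is the entropy of $X_l$ given all the other coordinates, which is at most $-D_l$. By Jensen's inequality, the last expectation in the display is at least $2^{D_l}/5$. Thus $\sum_{l\in I}2^{D_l}\le10K$, and
$$
\sum_{l\in I}(D_l-\lambda)\le\sum_{l\in I}2^{D_l-\lambda}\le10K2^{-\lambda}=10r.
$$
Combining this with \eqref{eq:chain}, \eqref{eq:tau}, \eqref{eq:first}, and \eqref{eq:uj}, we conclude that
\[
u_d\le u_j+\sum_{j<l\le d}\tau_lD_l+24\sum_{j<l\le d}m_lD_l\le1200r+(\lambda^2+10r)+24r.\qedhere
\]
\end{proof}

\section{Proofs}\label{sec:proofs}

Both main proofs are split into steps. We write $(n\bmod q)$ for the least nonnegative residue of $n$ modulo $q$.

\begin{proof}[Proof of Theorem \ref{thm:construction}]
We take $C:=2^{23}$. Let $U$ and $R$ be as in Lemma \ref{lem:R}, and note that
\begin{equation}\label{eq:UU}
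U+U\subseteq\{n\in\N:\{n\sqrt2\}\le\gamma\},
\end{equation}
where the set on the right has density $\gamma$. Hence $\dd(R+R)=\gamma$, which settles the case $\beta=\gamma$.

Assume that $C\alpha\Phi(\gamma/\alpha)\le\beta<\gamma$. Then $a:=2\alpha/\gamma<1$. Apply Lemma \ref{lem:sides} with $L:=\log(\gamma/\alpha)$, and set $\delta_0:=1$ and $\delta_i:=(y_{i-1}/y_i)^r$ for $1\le i\le r$. We have
\begin{equation}\label{eq:deltas}
\beta\ge2^9\alpha2^r\quad\text{ and }\quad\prod_{s<i\le r}\delta_i=y_s^ra\qquad(0\le s\le r).
\end{equation}
The set $A$ will be obtained from $R$ by infinitely many modifications of the following kind.

\begin{claim}
Let $B\subseteq U$ differ from $R$ in finitely many elements, and fix $\ve\in(0,1)$ and $x\ge1$. There exist integers $T\ge z\ge x$ and a set $B'\subseteq U$, which agrees with $B$ outside $[z,T)$, such that:
\begin{enumerate}
\item[(i)] $|\dd_N(B')-\alpha|\le(2r+3)\ve$ for all $N\ge z$;
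\item[(ii)] $\dd_N(B'+B')\ge\beta-7\ve$ for all $N\ge z$;
\item[(iii)] $\dd_z(B'+B')\ge\gamma-2\ve$ and $\dd_T(B'+B')\le\beta$.
\end{enumerate}
\end{claim}

\textbf{Choice of the scales.}
By Lemma \ref{lem:R}, there is a nonempty finite set $E\subseteq B$ with $\gamma-\ve\le\dd(E+R)\le\gamma$. Put $z_r:=0$. For $s=r-1,\ldots,0$ in turn, we do the following. First, choose a prime $q_{s+1}$, different from those already chosen, such that
\begin{equation}\label{eq:primes}
\delta_{s+1}q_{s+1}\ge r(z_{s+1}+1).
\end{equation}
By the Chinese remainder theorem and \eqref{eq:deltas}, the periodic set
$$
Q_s:=\{n\in\N:(n\bmod q_i)\le\delta_iq_i/y_s\text{ for all }s<i\le r\}
$$
has density $\rho_s\ge\prod_{i>s}(\delta_i/y_s)=y_s^sa\ge a$. Since $(n\sqrt2,n\sqrt3)$ is equidistributed in $\T^2$ along every arithmetic progression, the set
$$
P_s:=\{n\in U\cap Q_s:\{n\sqrt3\}\le a/\rho_s\}
$$
has density $a\gamma/2=\alpha$. Then choose an integer $z_s>z_{s+1}$ such that $|\dd_N(P_s)-\alpha|\le\ve$ for all $N\ge z_s$.

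When choosing $z:=z_{r-1}$, we require in addition that $z\ge x$, that $\ve z\ge1+\max E$, that $B$ and $R$ agree on $[z,\infty)$, and that, for all $N\ge z$,
\begin{equation}\label{eq:z}
\begin{gathered}
|\dd_N(B)-\alpha|\le\ve,\qquad|\dd_N(R)-\alpha|\le\ve,\\
|\dd_N(E+R)-\gamma|\le2\ve,\qquad\dd_N(B+B)\ge\gamma-2\ve.
\end{gathered}
\end{equation}
The last condition can be met because $B+B$ contains all but finitely many elements of $E+R$. With $z_{-1}:=\infty$, define
$$
B_r:=B\cap[0,z),\qquad B_s:=P_s\cap[z_s,z_{s-1})\quad(0\le s<r),\qquad\widetilde B:=\bigcup_{s=0}^rB_s.
$$

\medskip

\textbf{The sumset of $\widetilde B$.}
Apart from a finite set, $\widetilde B+\widetilde B$ is the union of the sets $B_0+B_s$ with $0\le s\le r$. Let $n=b+b'$ with $b\in B_0$ and $b'\in B_s$. If $i>s$, then
$$
(n\bmod q_i)\le(1+1/y_s)\delta_iq_i.
$$
If $1\le i<s$, then $b'<z_{s-1}\le z_i\le\delta_iq_i/r$ by \eqref{eq:primes}, so that
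$$
(n\bmod q_i)\le(1+1/r)\delta_iq_i.
$$
For $t\ge1$, the interval $[0,t\delta_iq_i]$ contains at most $(1+1/r)t\delta_iq_i$ integers, again by \eqref{eq:primes}. Using \eqref{eq:UU}, equidistribution, and $\gamma\prod_i\delta_i=\gamma y_0^ra\le2e\alpha$, we get
$$
\du(B_0+B_s)\le\gamma\left(1+\frac1r\right)^{2r}\left(1+\frac1{y_s}\right)^{r-s}\prod_{i\ne s}\delta_i\le\frac{2e^3\alpha}{\delta_s}\left(1+\frac1{y_s}\right)^{r-s}.
$$
For $s=0$, the last expression is at most $2e^3\alpha2^r$. Summing over $s$ and using \eqref{eq:sides} and \eqref{eq:deltas}, we obtain
$$
\du(\widetilde B+\widetilde B)\le16e^3\alpha2^r<\beta.
$$

\medskip

\textbf{Proof of the Claim.}
By the last inequality, there is a least integer $T\ge z$ with $\dd_T(\widetilde B+\widetilde B)\le\beta$. Define
$$
B':=(\widetilde B\cap[0,T))\cup(R\cap[T,\infty)).
$$
The set $B'+B'$ agrees with $\widetilde B+\widetilde B$ on $[0,T)$ and with $B+B$ on $[0,z)$. This gives (iii).

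For $N\ge z$, the interval $[z,N)$ splits into at most $r+1$ intervals on which $B'$ agrees with some $P_s$ or with $R$. On each of them, the number of elements of $B'$ differs from $\alpha$ times the length by at most $2\ve N$. On $[0,z)$, the error is at most $\ve z$. This gives (i).

If $z\le N<T$, then $\dd_N(B'+B')>\beta$. We also have $\dd_T(B'+B')\ge\beta-2\ve$: this follows from \eqref{eq:z} if $T=z$, and from the bound at $T-1$ otherwise. Finally, let $N>T$. Since $E\subseteq B'$, the set $B'+B'$ contains $(E+R)\cap[T+\max E,\infty)$. Hence, by \eqref{eq:z},
$$
N\dd_N(B'+B')\ge(\beta-2\ve)T+(\gamma-2\ve)N-(\gamma+2\ve)T-\ve z\ge(\beta-7\ve)N.
$$
This proves (ii), and with it the Claim.

\medskip

\textbf{Construction of $A$.}
Set $A_0:=R$ and $T_0:=0$. For $m\ge1$, apply the Claim with $B=A_{m-1}$, $\ve=2^{-m}$, and $x=T_{m-1}+1$, and call the resulting objects $A_m$, $z^{(m)}$, and $T_m$. There is a unique set $A\subseteq U$ which agrees with $A_m$ on $[0,z^{(m+1)})$ for every $m$. For $z^{(m)}\le N\le z^{(m+1)}$, we have $\dd_N(A)=\dd_N(A_m)$ and $\dd_N(A+A)=\dd_N(A_m+A_m)$. Thus (i) gives $\dd(A)=\alpha$, (ii) and (iii) give $\dl(A+A)=\beta$, and (iii) and \eqref{eq:UU} give $\du(A+A)=\gamma$.
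\end{proof}

\medskip

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Set $\alpha:=\dd(A)$, $\beta:=\dl(A+A)$, and $\gamma:=\bd(A+A)$, so that $0<\alpha\le\beta\le\gamma$. Since $\Phi$ is increasing, it is enough to show that $\beta\ge c\alpha\Phi(\gamma/\alpha)$. We will apply Proposition \ref{prop:key} with $K:=16\beta/\alpha$. We regard characters as $\T$-valued, and write $\mathrm e(t):=\exp(2\pi it)$.

\medskip

\textbf{The limit group.}
Choose $N_n\to\infty$ such that $\dd_{2N_n}(A+A)\to\beta$, and let $A_n$ be the image of $A\cap[0,N_n)$ in $\Z/N_n\Z$. Then
$$
|A_n|=(\alpha+o(1))N_n\quad\text{ and }\quad|A_n+A_n|\le(2\beta+o(1))N_n.
$$
For a function $f$ on $\Z/N_n\Z$ and $\theta\in N_n^{-1}\Z/\Z$, put $\widehat f(\theta):=N_n^{-1}\sum_tf(t)\mathrm e(-t\theta)$. List these frequencies as $\theta_{n,1},\ldots,\theta_{n,N_n}$ in nonincreasing order of $|\widehat{1_{A_n}}|$. By Parseval's identity,
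\begin{equation}\label{eq:decay}
|\widehat{1_{A_n}}(\theta_{n,j})|\le j^{-1/2}\qquad(j\le N_n).
\end{equation}
Put $\theta_{n,j}:=0$ for $j>N_n$, let $\theta_n:=(\theta_{n,j})_{j\ge1}\in\T^\infty$, and define $\phi_n(t):=t\theta_n$, both for $t\in\Z$ and for $t\in\Z/N_n\Z$. The dual of $\T^\infty$ is the countable group $\Xi$ of finitely supported integer sequences. For $\xi\in\Xi$, let $\xi_n\in(-1/2,1/2]$ be the representative of $\xi\cdot\theta_n$. Let $\nu_n$ be the uniform probability measure on $\Z/N_n\Z$. After passing to a subsequence, we may assume the following:
\begin{itemize}
\item for each $\xi\in\Xi$, the sequence $(\xi_n)$ is eventually zero or eventually nonzero, and in the latter case $\eta_n/|\xi_n|$ converges in $[-\infty,\infty]$ for every $\eta\in\Xi$;
\item $\theta_n$ converges to a point $\theta$, and $\phi_n(A_n)$ converges to a compact set $S$ in the Hausdorff metric;
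\item the images under $\phi_n$ of the measures $1_{A_n}\nu_n$ and $1_{A_n+A_n}\nu_n$ converge weakly.
\end{itemize}
Let $\Xi_0$ be the subgroup of those $\xi$ for which $(\xi_n)$ is eventually zero. Let $G\subseteq\T^\infty$ be its annihilator, whose dual is $\Xi/\Xi_0$, and let $\mu$ be the Haar probability measure of $G$. Then $\theta\in G$ and $S\subseteq G$. Testing against characters shows that the image of $\nu_n$ under $\phi_n$ converges weakly to $\mu$. So the two limits above have the form $F\mu$ and $g\mu$, for Borel functions $F,g:G\to[0,1]$. We have $\int F=\alpha$, $\int g\le2\beta$, and $F=0$ almost everywhere outside $S$. Since $A_n+t\subseteq A_n+A_n$ for all $t\in A_n$, we also have, for each $y\in S$,
\begin{equation}\label{eq:translate}
g(x+y)\ge F(x)\quad\text{ for almost all }x\in G.
\end{equation}

We claim that
\begin{equation}\label{eq:support}
\mu(\{F*F>0\})\le2\beta.
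\end{equation}
Let $f_n:=1-1_{A_n+A_n}$. As $f_n$ vanishes on the support of $1_{A_n}*1_{A_n}$, we have
$$
\sum_{j\le N_n}\widehat{1_{A_n}}(\theta_{n,j})^2\,\overline{\widehat{f_n}(\theta_{n,j})}=0.
$$
By \eqref{eq:decay} and the Cauchy--Schwarz inequality, the terms with $j>J$ contribute at most $J^{-1/2}$ in absolute value. The coordinate characters $\chi_1,\chi_2,\ldots$ are distinct on $G$. Letting $n\to\infty$ and then $J\to\infty$, we obtain
$$
\sum_{j\ge1}\widehat F(\chi_j)^2\,\overline{\widehat{(1-g)}(\chi_j)}=0.
$$
If $\xi\in\Xi$ differs on $G$ from every $\chi_j$, then for each $j$ we have $\xi\cdot\theta_n\ne\theta_{n,j}$ for large $n$, and so $\widehat F(\xi)=0$ by \eqref{eq:decay}. Hence the last sum equals $\int(F*F)(1-g)$. It follows that $g=1$ almost everywhere on $\{F*F>0\}$, which proves \eqref{eq:support}.

\medskip

\textbf{Choice of $W$.}
Let $P:=\{F>0\}$. Take symmetric open neighbourhoods $V_m$ shrinking to $0$ in $G$, and put $\kappa_m:=1_{V_m}/\mu(V_m)$. Since $F*\kappa_m\to F$ and $1_P*\kappa_m\to1_P$ in $L^1$, we may assume that both limits also hold almost everywhere. By Lusin's theorem, there is a compact set $Z\subseteq S\cap P$ such that both limits hold at every point of $Z$, the restriction of $F$ to $Z$ is continuous, and $\int_ZF\ge\alpha/2$.

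Let $x,x'\in Z$. For large $m$, each of the sets $P-x$ and $x'-P$ occupies more than half of $V_m$, and therefore $(F*F)(x+x')>0$. By \eqref{eq:support}, we get $\mu(Z+Z)\le2\beta$.

By Fatou's lemma, the function $\widetilde g:=\liminf_mg*\kappa_m$ has integral at most $2\beta$. By \eqref{eq:translate}, it satisfies $\widetilde g(x+y)\ge F(x)$ for all $x\in Z$ and $y\in S$. So the compact sets $W_t:=\{x\in Z:F(x)\ge t\}$ satisfy
$$
\int_0^1\mu(W_t+S)\,\mathrm dt\le2\beta\quad\text{ and }\quad\int_0^1\mu(W_t)\,\mathrm dt\ge\frac\alpha2.
$$
Consequently, one of them, say $W\subseteq S$, has positive measure and satisfies $\mu(W+S)\le(4\beta/\alpha)\mu(W)$, as well as $\mu(W+W)\le2\beta$.

Now project $G$ onto its first $M$ coordinates. For a compact set $E\subseteq G$, the Haar measure of its projection, taken in the projection of $G$, decreases to $\mu(E)$ as $M\to\infty$. Fix a large $M$, and replace $G$, $\mu$, $S$, $W$, $\theta$, and $\phi_n$ by their projections. Since $K=16\beta/\alpha$ and $W\subseteq S$, the inequalities \eqref{eq:H1} hold. The dual group $\Gamma=\Z^M/(\Z^M\cap\Xi_0)$ of $G$ is now finitely generated, and for $\xi\in\Gamma$ the sequence $(\xi_n)$ is well defined up to finitely many terms.

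\medskip

\textbf{Choice of $\Pi$.}
Consider the subgroup
$$
\Gamma_0:=\{\xi\in\Gamma:\xi_n\to0\}=\{\xi\in\Gamma:\xi\cdot\theta=0\}.
$$
For $\xi,\eta\in\Gamma_0$, the equality $(\xi+\eta)_n=\xi_n+\eta_n$ holds in $\mathbb R$ for all large $n$. In particular, $\Gamma_0$ is torsion-free, hence free of some finite rank $d\ge0$. For nonzero $\xi\in\Gamma_0$, set
$$
\Gamma(\xi):=\{\eta\in\Gamma_0:\eta_n=O(|\xi_n|)\}.
$$
These subgroups form a chain, and each quotient $\Gamma_0/\Gamma(\xi)$ is torsion-free. So the chain is finite, and $\Gamma_0$ has a basis $\Pi_1,\ldots,\Pi_d$ such that each $\Gamma(\xi)$ is spanned by an initial segment. The homomorphism $\Pi:=(\Pi_1,\ldots,\Pi_d):G\to\T^d$ is surjective. Its kernel $H$ is the annihilator of $\Gamma_0$, that is, the closure of $\Z\theta$.

\medskip

\textbf{The fibres of $S$.}
We verify \eqref{eq:H2}. Fix $k\in\{1,\ldots,d\}$. Let $\Gamma(\xi)$ be the smallest member of the chain whose rank $k_1$ is at least $k$, and let $k_0<k$ be the rank of the previous member, with $k_0:=0$ if there is none. Put $\rho_n:=|\xi_n|\to0$, and define a homomorphism $\omega:\Gamma(\xi)\to\mathbb R$ by $\omega(\eta):=\lim_n\eta_n/\rho_n$. Its kernel is spanned by $\Pi_1,\ldots,\Pi_{k_0}$. Hence the vector $v:=(\omega(\Pi_1),\ldots,\omega(\Pi_{k_1}))$ has its first $k_0$ entries equal to zero and the others rationally independent. By Kronecker's theorem,
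\begin{equation}\label{eq:kronecker}
\{tv:t>0\}\text{ is dense in }\{0\}^{k_0}\times\T^{k_1-k_0}.
\end{equation}

Fix $0<s<s'$ and let $J_n:=[s/\rho_n,s'/\rho_n)\cap\N$. If $\eta\in\Gamma\setminus\Gamma(\xi)$, then $|\eta_n|/\rho_n\to\infty$, so the mean of $\mathrm e(t\eta_n)$ over $t\in J_n$ tends to $0$. If $\eta\in\Gamma(\xi)$, this mean tends to $(s'-s)^{-1}\int_s^{s'}\mathrm e(t\omega(\eta))\,\mathrm dt$. Therefore the image under $\phi_n$ of the uniform measure on $J_n$ converges weakly to
$$
\nu:=\frac1{s'-s}\int_s^{s'}\mu_{tv}\,\mathrm dt.
$$
Now we use that $A$ has a density. If $x_n\to\infty$, then dividing $x_n$ by $N_n$ with remainder shows that $(\alpha+o(1))x_n$ of the integers in $[0,x_n)$ have their residue in $A_n$. So a proportion $\alpha+o(1)$ of the integers $t\in J_n$ have their residue in $A_n$. For these, $\phi_n(t)$ lies within distance $o(1)$ of the closed set $S$. Thus $\nu(S)\ge\alpha$.

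It follows that the closed set $\{x\in\T^{k_1}:\mu_x(S)\ge\alpha\}$ meets $\{tv:s\le t\le s'\}$ whenever $0<s<s'$. By \eqref{eq:kronecker}, it contains $\{0\}^{k_0}\times\T^{k_1-k_0}$. Since $k_0<k\le k_1$, integrating over the coordinates $k+1,\ldots,k_1$ gives \eqref{eq:H2}.

\medskip

\textbf{Conclusion.}
For each $t\in A$, the point $t\theta=\lim_n\phi_n(t)$ belongs to $S$. Hence the closed set $(S+S)\cap H$ contains $t\theta$ for all $t\in A+A$. The sequence $(t\theta)$ is equidistributed in $H$ along any intervals whose lengths tend to infinity, so this set has Haar measure at least $\gamma$ in $H$. Therefore $\mu_x(W+S+S)\ge\gamma$ for every $x\in\Pi(W)$.

The Pl\"unnecke--Ruzsa inequality for closed subsets of a compact abelian group, proved by Candela, Gonz\'alez-S\'anchez, and de Roton \cite{CGR}, shows that $0<\mu(W+S)\le K\mu(W)$ implies $\mu(S+S+S)\le K^3\mu(W)$. As $W\subseteq S$ and $\mu(W)\le\mu(W+W)\le K\alpha$, we obtain
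$$
\gamma\,|\Pi(W)|\le\mu(W+S+S)\le K^4\alpha.
$$
Write $L:=\log(\gamma/\alpha)$, $r:=\log K\ge4$, and $\lambda:=r-\log r\ge r/2$. Proposition \ref{prop:key} now gives
$$
L\le\lambda^2+1238r\le(\lambda+1238)^2.
$$
Thus $\lambda\ge\sqrt L-1238$, and also $\sqrt L\le r+1238\le311r$. We conclude that
\[
\frac{16\beta}\alpha=K=r2^\lambda\ge\frac{2^{-1238}}{311}\sqrt L\,2^{\sqrt L}=\frac{2^{-1238}}{311}\,\Phi(\gamma/\alpha).\qedhere
\]
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:one}]
The upper bound is Theorem \ref{thm:construction} with $\gamma=1$, and the lower bound is Theorem \ref{thm:lower}.
\end{proof}

\medskip

\begin{proof}[Proof of Corollary \ref{cor:psi}]
Theorem \ref{thm:lower} shows that (b) implies (a). Conversely, assume (a) and fix $t\ge2$. Theorem \ref{thm:construction} provides $A\in\mathcal D$ with $\dd(A)=1/t$, $\du(A+A)=1$, and $\dl(A+A)\le C\Phi(t)/t$. Hence $\psi(t)\le(C/c')\Phi(t)$.
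\end{proof}

\end{document}
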